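\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\title[The entropy estimate with thermal noise]{A short proof of the entropy
estimate for the discretized thin-film equation with thermal noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gess, Gvalani, Kunick and Otto showed that the Gr\"un--Rumpf discretization of
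the thin-film equation stays positive under thermal noise. Their main theorem
consists of an identity for the expected entropy and of moment bounds for its
running maximum. We prove it from It\^o's formula and optional stopping, without
the Burkholder--Davis--Gundy inequality or any Gronwall-type lemma.

\smallskip

The theorem is stated under an upper bound on the mobility, while its original
proof also uses a bound in the opposite direction. We obtain positivity, the
identity and the moments of order $p<1$ from the upper bound alone. For $p\ge1$
we keep the second bound, which holds for the power-law mobilities, and we show
by an example that the statement is false without it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A viscous film on a solid substrate is flattened by surface tension and, on small
scales, roughened by thermal motion. In the lubrication approximation, its height
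$h$ formally obeys
\[
\partial_th+\partial_x\big(M(h)\partial_x^3h\big)
=\sqrt{2/\beta}\;\partial_x\big(\sqrt{M(h)}\,\xi\big),
\]
see \cite{DMS,GMR}. Here $\xi$ is space-time white noise, $\beta$ is the inverse
temperature and $M$ is the mobility, with $M(h)=h^3$ in the absence of slip. A
spatial discretization turns this equation into a diffusion on a simplex whose
boundary consists of ruptured films. One then has to decide whether this boundary
is reached.

\medskip

For the discretization built on the numerical mobility of Gr\"un and Rumpf, the
question is answered by \cite[Theorem 8.4]{GGKO}.\footnote{Statements and
numbering of \cite{GGKO} refer to the arXiv version.} That theorem controls the
entropy $S$, a functional which is infinite on the boundary. It provides an exact
balance for $\E[S(h_t)]$ and explicit bounds on the moments of
$\sup_{t\le T}S(h_t)$.

\medskip

In this paper we reprove the theorem by applying It\^o's formula to $\Phi(S)$ for
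three scalar functions $\Phi$. The linear function gives positivity. A logarithmic
truncation of it gives the balance. A shifted power $(a+S)^q$ gives a
supermartingale, from which the moment bounds are read off. The critical mobility
exponent $m=3$ and the exponents $m>3$ differ only in the choice of the number $a$.

\medskip

One hypothesis has to be corrected. The theorem assumes only $M(h)\le Lh^m$, and
asserts the moment bounds with a constant depending on $p$, $m$ and $L$. For
$p\ge1$ this is false (cf.~Proposition \ref{prop:counter}). For these $p$ we
therefore assume the inequality \eqref{H}, which the original proof uses as well.
All other assertions are proved under the original hypothesis. For $M(h)=Lh^m$, in
particular for the no-slip mobility, \eqref{H} holds automatically and we recover
the theorem exactly as stated.

\section{State of the art}

The entropy was introduced for the deterministic equation in
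\cite[(4.3)]{BF}. In \cite[Section 5]{GR} and \cite{ZB}, the authors found
numerical mobilities for which the entropy estimate survives discretization. The
algebraic identity \eqref{gr} below is due to them.

\medskip

In \cite[Section 8]{GGKO}, the closest earlier work, the authors compute the drift
and the quadratic variation of the entropy in the presence of noise. We repeat
this computation in Lemma \ref{lem:ito}. They then estimate the martingale part by
the Burkholder--Davis--Gundy inequality, absorb a supremum by Young's inequality,
and pass to an integral inequality by means of Minkowski's and Jensen's
inequalities. This integral inequality is solved, separately for $m=3$ and $m>3$,
by a nonlinear Gronwall lemma \cite[Lemma D.1]{GGKO}. Positivity and the entropy
balance are deduced from the resulting moment bound. It is this whole chain that
we replace.

\medskip

In \cite[Theorem II]{GOS}, the authors refine the argument of \cite{GGKO} and
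extend the positivity assertion, in a non-periodic setting, to $m\ge2$. We claim
no novelty for positivity, and our Step 1 is Khasminskii's non-explosion test
\cite[Chapter 3]{Kh}. For the balance and the moment bounds we know of no proof
other than the one in \cite{GGKO}.

\medskip

The probabilistic devices in the other two steps have precedents too. Step 2 uses
a standard logarithmic cut-off. It is modelled on the criterion of \cite{DS,Ko},
by which a solution of $\dd Y=\sigma(Y)\dd W$ on the half-line is a true
martingale if and only if $\int^\infty z\,\sigma^{-2}(z)\dd z=\infty$. Step 3 uses
Ville's maximal inequality \cite{Vi}. Discounting a high power of a Lyapunov
function in order to bound a lower moment of its supremum is the idea behind the
stochastic Gronwall inequalities of \cite[Theorem 4]{Sch} and
\cite[Theorem 2.4]{HHM}. We do not invoke any of these results, since the few
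lines needed are written out below. What we add is the choice of the test
functions, the comparison \eqref{gamma}, which is valid without a lower bound on
$M$, and the counterexample.

\section{The Gr\"un--Rumpf scheme and its entropy}

We fix $N\ge2$ and $\beta>0$, and read indices modulo $N$. The configuration space
and the difference matrix $A$ are given by
\[
\Delta_N:=\Big\{h\in(0,\infty)^N:\ \frac1N\sum_{i=1}^Nh^i=1\Big\},
\qquad (Ah)^\alpha:=N(h^{\alpha+1}-h^\alpha).
\]

\begin{assumption}\label{ass}
The mobility $M:(0,\infty)\to(0,\infty)$ is continuously
differentiable,\footnote{This is implicit in \cite{GGKO}, as the drift of
\eqref{sde} contains a derivative of $M$.} and for some $m\ge3$ we have
$L:=\sup_{u>0}M(u)/u^m<\infty$.
\end{assumption}

Let $G(h)$ be the diagonal matrix with entries
\[
G_{\alpha\alpha}(h):=\int_0^1\frac{\dd r}{M((1-r)h^\alpha+rh^{\alpha+1})},
\]
and set $B:=A^TG^{-1}A$ and $(\nabla\cdot B)^i:=\sum_j\partial_jB^{ij}$. The
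scheme of \cite[Section 8]{GGKO} is the It\^o equation\footnote{There the term
$\nabla\cdot B$ is written as $A^T\overline D\cdot G^{-1}$, where
$(\overline D\cdot G^{-1})^\alpha=\sum_jA^\alpha_j\partial_j(G^{-1})^{\alpha\alpha}$.}
\begin{equation}\label{sde}
\dd h_t=\Big(-B(h_t)A^TAh_t+\frac N\beta\nabla\cdot B(h_t)\Big)\dd t
+\sqrt{\frac{2N}\beta}\,A^TG^{-\frac12}(h_t)\dd W_t .
\end{equation}
It conserves $\sum_ih^i$, because $A$ annihilates constants. By a solution we mean
a continuous process in $\overline{\Delta_N}$, adapted to a filtration
$(\mathcal F_t)$ for which $W$ is a Brownian motion, that satisfies \eqref{sde} up
to the time $\tau$ at which it first meets $\partial\Delta_N$. This covers
reflection as well as any other boundary condition.

\medskip

The entropy and its dissipation are
\[
S(h):=\frac1N\sum_{i=1}^Ns(h^i),\qquad
s(u):=\int_u^\infty\!\!\int_v^\infty\frac{\dd w\dd v}{M(w)},\qquad
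D(h):=\frac1N\sum_{i=1}^N\big((A^TAh)^i\big)^2 .
\]
Note that $D$ is bounded on $\Delta_N$. We may suppose that $s$ is finite, since
otherwise $S\equiv\infty$ and the theorem is void. Assumption \ref{ass} gives
\begin{equation}\label{slow}
s(u)\ge\frac{u^{2-m}}{Lm^2}\ge\frac1{Lm^2u}\qquad\text{for }0<u\le1 .
\end{equation}
Thus $s$ is a convex decreasing bijection of $(0,\infty)$, the entropy blows up at
$\partial\Delta_N$, and the sets $\{S\le R\}$ are compact in $\Delta_N$. We define
\[
\delta(z):=s^{-1}(Nz),\qquad c:=\frac{2N^3}\beta,\qquad
\Gamma(h):=\frac1{\beta N}\sum_{i=1}^Ns'(h^i)(A^TAh)^i .
\]
Since $s(h^i)\le NS(h)$ for every $i$, we have
\begin{equation}\label{delta}
\delta(S(h))\le\min_ih^i\le1 .
\end{equation}
We write $S_t$, $D_t$, $\Gamma_t$ for $S(h_t)$, $D(h_t)$, $\Gamma(h_t)$.

\begin{lem}\label{lem:ito}
Before time $\tau$ we have, for every $\Phi\in C^2((0,\infty))$,
\begin{equation}\label{ito}
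\dd\Phi(S_t)=\big(\Phi'(S_t)(c-D_t)+\Phi''(S_t)\Gamma_t\big)\dd t
+\Phi'(S_t)\dd X_t ,
\end{equation}
where $X$ is a continuous local martingale with
$\dd\langle X\rangle_t=2\Gamma_t\dd t$. Moreover,
\begin{equation}\label{gamma}
0\le\Gamma\le\frac cN\,|s'(\delta(S))|=\frac c{|\delta'(S)|}
\qquad\text{on }\Delta_N .
\end{equation}
\end{lem}

\begin{proof}
As $s''=1/M$, we have
$s'(h^{\alpha+1})-s'(h^\alpha)=G_{\alpha\alpha}(h)(h^{\alpha+1}-h^\alpha)$, and
hence
\begin{equation}\label{gr}
B\nabla S=\frac1NA^TAh .
\end{equation}
The generator of \eqref{sde} is
$\mathcal Lf=\frac N\beta\nabla\cdot(B\nabla f)-A^TAh\cdot B\nabla f$. By
\eqref{gr},
\[
\mathcal LS=\frac1\beta\operatorname{tr}(A^TA)-D=c-D,\qquad
\frac N\beta\,\nabla S\cdot B\nabla S=\Gamma .
\]
This gives \eqref{ito} and $\Gamma\ge0$. Since $s'$ is negative and increasing,
\eqref{delta} yields
\[
s'(h^i)(A^TAh)^i=N^2|s'(h^i)|\,(h^{i-1}+h^{i+1}-2h^i)
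\le N^2|s'(\delta(S))|\,(h^{i-1}+h^{i+1}).
\]
Summing over $i$ and using $\sum_ih^i=N$ and $\delta'=N/s'(\delta)$, we obtain
\eqref{gamma}.
\end{proof}

\section{Positivity and the entropy estimate}

We set $\gamma:=\frac1{m-2}\in(0,1]$ and $\|Y\|_p:=\E[|Y|^p]^{1/p}$. For the
moments of order $p\ge1$, and only for these, we need a constant $\Lambda$ such
that
\begin{equation}\label{H}
|s'(u)|\le\Lambda\,s(u)^{1+\gamma}\qquad\text{for }0<u\le1 .
\end{equation}

\begin{rem}\label{rem:H}
To estimate the quadratic variation, the proof in \cite{GGKO} uses
$|s'(u)|\lesssim u^{1-m}$, which implies \eqref{H} by \eqref{slow}. That bound is
attributed there to $M(u)\le Lu^m$, but this hypothesis gives the reverse
inequality. The bound does hold if $M(u)/u^m$ is also bounded away from zero. For
$M(u)=Lu^m$, \eqref{H} is an equality with
$\Lambda=(m-2)\big(L(m-1)(m-2)\big)^\gamma$, which depends only on $m$ and $L$.
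\end{rem}

\begin{thm}\label{thm}
Let Assumption \ref{ass} hold, and let $h_t$ solve \eqref{sde} with
$\E[S(h_0)]<\infty$. Then, almost surely, $h_t\in\Delta_N$ for all $t\ge0$, and
\begin{equation}\label{identity}
\E[S(h_t)]+\int_0^t\E[D(h_r)]\dd r=\E[S(h_0)]+\frac{2N^3}\beta\,t .
\end{equation}
Let furthermore $T>0$, $0<p<\infty$ and $\|S(h_0)\|_p<\infty$. If $p\ge1$, suppose
that \eqref{H} holds. Then
\begin{equation}\label{moments}
\Big\|\sup_{0\le t\le T}S(h_t)\Big\|_p\le
\begin{cases}
C\Big(\big(\|S(h_0)\|_p+\frac{N^3T}\beta\big)^{\frac{m-3}{m-2}}
+\frac{N^{3+\frac1{m-2}}T}\beta\Big)^{\frac{m-2}{m-3}}&\text{for }m>3,\\[2ex]
C\big(\|S(h_0)\|_p+1\big)\,e^{CN^4T/\beta}&\text{for }m=3,
\end{cases}
\end{equation}
where $C$ depends only on $p$, $m$ and, if $p\ge1$, on $\Lambda$.
\end{thm}

\begin{proof}
\emph{Step 1: Positivity.} Let $\tau_R:=\inf\{t\ge0:S_t\ge R\}$, which precedes
$\tau$. Since $\Gamma$ is bounded on $\{S\le R\}$, the process $X_{t\wedge\tau_R}$
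is a martingale. Thus \eqref{ito} with $\Phi(z)=z$ gives
\[
R\,\Prob(\tau_R\le t)\le\E[S_{t\wedge\tau_R}]\le\E[S_0]+ct .
\]
Letting $R\to\infty$, we find $\tau=\infty$ almost surely and, by Fatou's lemma,
$\E[S_t]\le\E[S_0]+ct$.

\medskip

\emph{Step 2: The identity.} Let $z_0:=s(1)/N$, so that $\delta(z_0)=1$ and
$S\ge z_0$. For $\eps>0$ we take
\[
\Phi_\eps(z):=\int_{z_0}^z\big(1+\eps\ln\delta(w)\big)_+^2\dd w .
\]
On $[z_0,\infty)$ we have $0\le\Phi_\eps'\le1$, and $\Phi_\eps'\to1$ as
$\eps\to0$. As $\Phi_\eps'(z)=0$ for large $z$, the stochastic integral in
\eqref{ito} is a martingale. By \eqref{gamma} and \eqref{slow},
\[
|\Phi_\eps''(S)|\,\Gamma\le2\eps\,\frac{|\delta'(S)|}{\delta(S)}\,\Gamma
\le\frac{2\eps c}{\delta(S)}\le2\eps cLm^2NS .
\]
Taking expectations in \eqref{ito} and using Step 1, we obtain
\[
\E[\Phi_\eps(S_t)]-\E[\Phi_\eps(S_0)]
=\E\int_0^t\Phi_\eps'(S_r)(c-D_r)\dd r+O(\eps).
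\]
Dominated convergence as $\eps\to0$ gives \eqref{identity}.

\medskip

\emph{Step 3: The moments.} Let $q:=1$ if $p<1$ and $q:=2p$ if $p\ge1$. For $a>0$
we take $\Phi(z):=(a+z)^q$. If $q=1$, then $\Phi''=0$. Otherwise \eqref{gamma},
\eqref{H} and $\gamma\le1$ give
\[
\Gamma\le\Lambda cN^\gamma S^{1+\gamma}
\le\Lambda cN^\gamma a^{\gamma-1}(a+S)^2 .
\]
Hence the drift in \eqref{ito} is at most $\kappa\,\Phi(S_t)$, where
\[
\kappa:=q\,\frac ca+q(q-1)\Lambda\,\frac{cN^\gamma}{a^{1-\gamma}}
\]
and the second term is absent for $q=1$. So
$Z_t:=e^{-\kappa t}\Phi(S_t)/\Phi(S_0)$ is a positive continuous local
supermartingale with $Z_0=1$. Stopping it when it reaches $\lambda>1$ yields
$\Prob(\sup_{t\le T}Z_t\ge\lambda\,|\,\mathcal F_0)\le1/\lambda$, and therefore
\[
\E\Big[\sup_{t\le T}Z_t^{p/q}\,\Big|\,\mathcal F_0\Big]
\le1+\int_1^\infty\lambda^{-q/p}\dd\lambda=\frac q{q-p}.
\]
Multiplying by $(a+S_0)^p$ and taking expectations, we arrive at
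\begin{equation}\label{master}
\Big\|\sup_{t\le T}S_t\Big\|_p
\le\Big(\frac q{q-p}\Big)^{1/p}e^{\kappa T/q}\,\|a+S_0\|_p
\qquad\text{for every }a>0 .
\end{equation}
For $m=3$ we choose $a=1$. Then $\kappa\le CN^4/\beta$, and \eqref{moments}
follows. For $m>3$ we set $\theta:=1-\gamma=\frac{m-3}{m-2}$ and choose
$a=cT+(cN^\gamma T)^{1/\theta}$. Then $\kappa T\le C$, so that the right hand side
of \eqref{master} is at most
\[
C\Big(\|S_0\|_p+\frac{N^3T}\beta
+\Big(\frac{N^{3+\gamma}T}\beta\Big)^{1/\theta}\Big).
\]
This implies \eqref{moments}, because
$v+w^{1/\theta}\le(v^\theta+w)^{1/\theta}$ for $v,w\ge0$.
\end{proof}

\begin{rem}
Step 3 does not rely on Step 2. Under \eqref{H}, which is the situation covered by
the proof in \cite{GGKO}, Step 2 can even be omitted. Indeed, \eqref{moments} with
$p=1$ then justifies the limit $R\to\infty$ in
$\E[S_{t\wedge\tau_R}]=\E[S_0]+\E\int_0^{t\wedge\tau_R}(c-D_r)\dd r$.
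\end{rem}

\appendix

\section{Failure of the moment bound under the one-sided assumption}

This appendix is not used in the proof of Theorem \ref{thm}. It shows that
\eqref{H} cannot be dropped. The example lowers the mobility in a thin layer
around the height $\frac12$, which leaves $L$ unchanged.

\begin{prop}\label{prop:counter}
Let $m\ge3$, $N=2$ and $h_0=(1,1)$. There are $\beta>0$ and smooth mobilities
$M_K$, $K\ge2$, which satisfy Assumption \ref{ass} with $L=1$, such that $S(h_0)$
does not depend on $K$ and
\[
\lim_{K\to\infty}\E\Big[\sup_{0\le t\le1}S(h_t)\Big]=\infty .
\]
In particular, for no $p\ge1$ does \eqref{moments} hold under Assumption \ref{ass}
alone with $C=C(p,m,L)$.
\end{prop}

\begin{proof}
Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,-1]$ and $\chi'=1$ on
$[0,\infty)$. We set
\[
s_*(u):=\frac{u^{2-m}}{(m-1)(m-2)},\qquad
s_K(u):=s_*(u)+\chi\big(K(\tfrac12-u)\big),\qquad M_K:=\frac1{s_K''}.
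\]
Then $M_K(u)\le u^m$, and $s_K=s_*$ on $[1,\infty)$. Hence $L=1$, the function $s$
belonging to $M_K$ is $s_K$, and $S_0=s_*(1)$. The coefficients of \eqref{sde} are
smooth on $\Delta_2$, so a solution exists, and it stays in $\Delta_2$ by Theorem
\ref{thm}.

Writing $h=(1-y,1+y)$ with $|y|<1$, we have $A^TAh=(-16y,16y)$, and thus
\[
c-D=\frac{16}\beta-256y^2,\qquad
\Gamma=\frac8\beta\,y\,\big(s_K'(1+y)-s_K'(1-y)\big).
\]
If $|y|\le\frac12$, then $S\le s_K(\frac12)\le b:=s_*(\frac12)+1$. If
$|y|>\frac12$, then $\Gamma\ge4K/\beta$. We can therefore fix a small $\beta$,
depending only on $m$, such that
\begin{equation}\label{two}
c-D\ge2b+2\quad\text{on }\Delta_2,\qquad \Gamma\ge K\quad\text{on }\{S>b\}.
\end{equation}

Let $b\le\lambda\le K^{1/3}$, let $\tau_\lambda$ be as in Step 1, and set
\[
\pi_\lambda:=\Prob(\tau_\lambda\le1),\qquad
F_t:=(1-t)S_t+\frac{S_t^2}{2\lambda^2}.
\]
For $t\le1\wedge\tau_\lambda$ we have $S_t\le\lambda\le K/\lambda^2$. By
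\eqref{ito} and \eqref{two}, the drift of $F$ at these times is at least
\[
(1-t)(2b+2)-S_t+\frac{\Gamma_t}{\lambda^2}\ge(1-t)(2b+2)-b .
\]
On the other hand,
$F_{1\wedge\tau_\lambda}\le\lambda\mathbf 1_{\{\tau_\lambda\le1\}}+\frac12$.
Taking expectations gives
\[
\lambda\pi_\lambda+\tfrac12\ge\E[F_{1\wedge\tau_\lambda}]
\ge(b+1)(1-\pi_\lambda)-b ,
\]
that is, $\pi_\lambda\ge\frac1{2(\lambda+b+1)}$. We conclude that, for $K\ge b^3$,
\[
\E\Big[\sup_{t\le1}S_t\Big]\ge\int_b^{K^{1/3}}\frac{\dd\lambda}{2(\lambda+b+1)},
\]
and the right hand side diverges as $K\to\infty$.
\end{proof}

\end{document}
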